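# The clash of symmetries in warped spacetime for arbitrary polynomial Higgs potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of scalar fields coupled to 4+1 dimensional gravity, with any polynomial potential that grows at infinity and has a disconnected vacuum manifold. We prove that a smooth Randall-Sundrum-like wall without tachyonic modes exists for all but finitely many values of the gravitational coupling. Only the bulk cosmological constant is tuned, and a min-max formula gives its value. Under explicit conditions the wall joins true vacua and has the least possible tension. Its unbroken group is the same at every finite point of the extra dimension, which forces the clash of symmetries in a range of Abelian and non-Abelian models. For quartic two-multiplet models this holds at every gravitational coupling. We also prove the absence of gauge fields that Dando, Davidson, George, Volkas and Wali suspected on numerical grounds.

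## I. Introduction

A Higgs field that varies along an extra dimension can both create a brane and break more symmetry than its vacuum does. The second effect is known as the clash of symmetries [1,2]. To use it in a brane world, one needs the wall to survive its own gravity, to localise the graviton as in the Randall-Sundrum (RS) model [3], and to be stable.

Dando, Davidson, George, Volkas and Wali [4] showed that the clash is compatible with RS gravity. They prescribed the field profiles in a U(1)⊗U(1) model and worked backwards to a special sextic potential. A model builder faces the opposite problem, since the potential is given and the wall must be found.

In this paper we solve that problem for general polynomial potentials. The Hamiltonian constraint is a Schrödinger equation for the warp factor, with the cosmological constant as eigenvalue. We minimise this eigenvalue over Higgs configurations. At the minimum value we construct a function on the whole of field space that satisfies the superpotential relation as an inequality. Existence, stability and the symmetry breaking pattern all follow from this function.

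Section II recalls earlier work. Section III states and proves the main theorem, and Sec. IV applies it to symmetry breaking. Section V treats gauge fields, and Sec. VI concludes.

## II. The clash of symmetries and gravity

Let a group $G$ act on the Higgs fields, and let $H(w)$ be the stability group of a wall at the point $w$ of the extra dimension. The wall displays the clash when $H(w)$ at finite $w$ is smaller than both asymptotic groups $H(\pm\infty)$.

Without gravity there are many examples [1,2,5], and general existence theorems for least-energy kinks [6]. With gravity the reduced action is unbounded below, and those theorems do not apply. Work following Ref. [4] produced SU(5) walls for sextic potentials with several relations among the couplings [7], particular SO(10) walls, and perturbative studies of these solutions [8]. For one field with an arbitrary potential, Bronnikov and Meierovich derived necessary conditions, including a fine-tuning [9].

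If the potential is generated by a smooth superpotential, the equations reduce to first order [10], and Aybat and George showed that the resulting walls have no tachyons [11]. For a given potential, a superpotential can often be found locally, but its global existence is a recognised difficulty [12]. We know of no previous existence theorem for self-gravitating RS walls with a general multi-field potential.

Several of our tools come from elsewhere. Douglas has emphasised the Schrödinger form of the warp factor constraint [13]. Superpotentials enter stability arguments through the work of Boucher and Townsend [14]. Critical subsolutions and calibrated curves are ideas of weak KAM theory [15]. Other borrowings are credited where they occur.

## III. The ungauged model

### A. The field equations

Let $\phi\in\mathbb R^N$ be canonically normalised real fields, with action

$$S=\int\Big[\frac\kappa2R-\frac12|\partial\phi|^2-V\Big]\sqrt{-g}\,d^5x,\qquad V=U(\phi)-\Lambda. \tag{3.1}$$

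The constant $\kappa>0$ is that of Ref. [4], although our sign convention for $R$ is opposite. We assume throughout that:

- $U\ge0$ is a polynomial, and $U\to\infty$ as $|\phi|\to\infty$;
- the vacuum manifold $U^{-1}(0)$ is the union of two disjoint nonempty closed sets $M_-$ and $M_+$.

For $ds^2=dw^2+e^{2f(w)}\eta_{\mu\nu}dx^\mu dx^\nu$ and $\phi=\phi(w)$, the field equations are

$$\phi''+4f'\phi'=\nabla U,\qquad 3\kappa f''=-|\phi'|^2,\qquad 6\kappa f'^2=\tfrac12|\phi'|^2-U+\Lambda. \tag{3.2}$$

In terms of

$$\gamma=\tfrac32\kappa,\qquad \psi=e^{2f},\qquad p=-\gamma\psi'/\psi,\qquad \rho=\tfrac12|\phi'|^2+U(\phi),$$

they are equivalent to

$$(\psi^2\phi')'=\psi^2\nabla U,\qquad p'=|\phi'|^2=p^2/\gamma+\rho-\Lambda. \tag{3.3}$$

An *RS wall* is a smooth solution on the whole line with finite limits $\phi\to x_\pm$ and $p\to p_\pm$ as $w\to\pm\infty$, where $p_-<0<p_+$. It is asymptotically anti-de Sitter, and $\psi$ decays exponentially on both sides, so the graviton is localised. Its tension is $T=\int|\phi'|^2dw=p_+-p_-$. If $x_\pm$ are vacua, Eq. (3.3) gives $p_\pm^2=\gamma\Lambda$, and hence the RS relation $T^2=6\kappa\Lambda$.

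By a *path* we mean a map $\phi(w)$ with locally square-integrable derivative. For a path on the whole line, define

$$Q_\phi[\chi]=\int(\rho\chi^2-\gamma\chi'^2)\,dw,\qquad \mu[\phi]=\sup_\chi\frac{Q_\phi[\chi]}{\int\chi^2dw}, \tag{3.4}$$

where $\chi\ne0$ ranges over compactly supported $H^1$ functions. Let $\mathcal P$ be the set of paths that are constant in $M_-$ for large negative $w$ and constant in $M_+$ for large positive $w$. Put

$$\Lambda_*(\kappa)=\inf_{\phi\in\mathcal P}\mu[\phi],\qquad \sigma=\inf_{\phi\in\mathcal P}\int\rho\,dw. \tag{3.5}$$

Thus $\sigma$ is the flat-space tension. Let $c_1$ be the least positive critical value of $U$, taken as $\infty$ if there is none.

A *$\Lambda$-subsolution* is a locally Lipschitz function $W:\mathbb R^N\to\mathbb R$, negative on $M_-$ and positive on $M_+$, such that almost everywhere

$$\tfrac12|\nabla W|^2\le D\equiv U-\Lambda+W^2/\gamma. \tag{3.6}$$

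Equality would be the usual superpotential relation.

**Theorem.**

1. *The function $\Lambda_*(\kappa)$ is strictly decreasing, and $0<\Lambda_*\le\sigma^2/6\kappa$. It is the largest $\Lambda$ for which a $\Lambda$-subsolution exists. Every RS wall from $M_-$ to $M_+$ has $\Lambda\ge\Lambda_*$.*
2. *An RS wall with $\Lambda=\Lambda_*$ exists whenever $\Lambda_*$ is not the value of $U$ at a local minimum. This excludes at most finitely many $\kappa$. The endpoints $x_\pm$ are critical points of $U$ in different components of $\{U\le\Lambda_*\}$.*
3. *If $\Lambda_*<c_1$, this wall exists and $x_\pm\in M_\pm$. It then has the least tension of all RS walls from $M_-$ to $M_+$. The condition holds for all $\kappa>\sigma^2/6c_1$. It holds for every $\kappa>0$ if some component of $\{U\le c_1\}$ meets both $M_-$ and $M_+$.*
4. *Every normalisable mode of the coupled Higgs and metric perturbations of this wall has real four-dimensional mass squared $m^2\ge0$.*

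We use three standard facts about polynomials that grow at infinity [16].

- There are finitely many critical values.
- Each set $\{U\le a\}$ has finitely many components. Each is compact and connected by arcs of finite length.
- For each level $a$ there are $c>0$ and $\vartheta\in[\frac12,1)$ such that the Łojasiewicz inequality

$$|\nabla U|\ge c\,|U-a|^\vartheta \tag{3.7}$$

holds wherever $|U-a|$ is sufficiently small.

### B. Constructing the subsolution

We begin with an upper and a lower bound on $\mu$. Suppose the Riccati equation

$$q'=q^2/\gamma+\rho-\Lambda \tag{3.8}$$

has a solution on the whole line along a path $\phi$. Integrating by parts gives

$$\int(\rho-\Lambda)\chi^2=-\int\big(2q\chi\chi'+q^2\chi^2/\gamma\big)\le\gamma\int\chi'^2,\qquad\text{so}\quad\mu[\phi]\le\Lambda. \tag{3.9}$$

Next let $W$ be a $\Lambda$-subsolution. Since $D$ is continuous, $D\ge0$ everywhere, and mollifying $W$ shows that $|(W\circ\phi)'|\le|\phi'|\sqrt{2D}$ along every path. Therefore

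$$\Delta\equiv\tfrac12|\phi'|^2+D(\phi)-(W\circ\phi)'\ \ge\ \tfrac12\big(|\phi'|-\sqrt{2D}\big)^2. \tag{3.10}$$

We call the path *calibrated* if $\Delta=0$ almost everywhere. Define

$$\chi_\phi(w)=\exp\Big(-\frac1\gamma\int_0^wW(\phi)\Big).$$

Fix a smooth, compactly supported $\xi$ with $0\le\xi\le1$ and $\xi=1$ on $[-1,1]$, and put $\xi_R(w)=\xi(w/R)$. Expanding $Q_\phi$ and using $\int(\xi_R^2\chi_\phi^2\,W\circ\phi)'=0$ gives

$$Q_\phi[\xi_R\chi_\phi]-\Lambda\int\xi_R^2\chi_\phi^2=\int\xi_R^2\chi_\phi^2\,\Delta-\gamma\int\xi_R'^2\chi_\phi^2. \tag{3.11}$$

The last term is $O(1/R)$ if $\chi_\phi$ is bounded. Letting $R\to\infty$ has two consequences.

**(A)** If $\phi$ tends to points of $M_\pm$ as $w\to\pm\infty$, then $\chi_\phi$ decays exponentially, and $\mu[\phi]\ge\Lambda$. In particular $\Lambda_*\ge\Lambda$.

**(B)** If $\mu[\phi]\le\Lambda$ and $\chi_\phi$ is bounded, then $\phi$ is calibrated.

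To see that $\Lambda_*>0$, take a smooth function $\Theta$ with $|\Theta|\le1$, equal to $-1$ near $M_-$ and to $+1$ near $M_+$ and outside a bounded set. Where $|\Theta|<1$, the potential $U$ has a positive lower bound. Hence $\delta\Theta$ is a $(\delta^2/\gamma)$-subsolution for small $\delta>0$, and (A) applies.

For the upper bound, a normalised $\chi$ obeys $\sup\chi^2\le\|\chi'\|_2$. Thus

$$Q_\phi[\chi]\le\|\chi'\|_2\int\rho-\gamma\|\chi'\|_2^2\le\frac1{4\gamma}\Big(\int\rho\Big)^2,$$

and $\Lambda_*\le\sigma^2/6\kappa$.

We now construct a subsolution at $\Lambda=\Lambda_*$. Let $\omega=\sqrt{\gamma\Lambda_*}$. Because $\rho\ge0$, Eq. (3.8) preserves each of the inequalities $q\ge-\omega$ and $q\ge\omega$ as $w$ increases. Consider all paths on finite intervals $[s,t]$ from $M_-$ to $x$ along which the solution with $q(s)=-\omega$ stays finite. Define

$$W(x)=\min\{\omega,\ \inf q(t)\}, \tag{3.12}$$

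with $\inf\emptyset=\infty$. Then $|W|\le\omega$, and $W=-\omega$ on $M_-$.

We claim that $W=\omega$ on $M_+$. Otherwise some path reaches $M_+$ with $q(t)<\omega$. Lower $\Lambda_*$ slightly to $\tilde\Lambda=\tilde\omega^2/\gamma$ and start from $q(s)=-\tilde\omega$. By continuous dependence, $q(t)<\tilde\omega$. Extend the path by constants. The solution then extends as $-\tilde\omega$ on the left, and stays in $[-\tilde\omega,\tilde\omega)$ on the right. Equation (3.9) gives $\mu[\phi]\le\tilde\Lambda<\Lambda_*$ for a member of $\mathcal P$, which is impossible.

Now take any path on $[s,t]$, and suppose the solution with $q(s)=W(\phi(s))$ stays finite. Then

$$W(\phi(t))\le q(t). \tag{3.13}$$

If $W(\phi(s))=\omega$, this follows from $q\ge\omega$. Otherwise, append the path to nearly optimal paths ending at $\phi(s)$ and use continuous dependence.

Applied to short unit-speed segments in both directions, Eq. (3.13) shows that $W$ is locally Lipschitz. Applied to the path $x+we$ at a point of differentiability, it gives $\nabla W\cdot e\le\frac12|e|^2+D$ for every vector $e$. The choice $e=\nabla W$ yields Eq. (3.6).

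So $W$ is a $\Lambda_*$-subsolution, and by (A) no larger $\Lambda$ admits one. For an RS wall from $M_-$ to $M_+$ with cosmological constant parameter $\Lambda$, statement (A) and Eq. (3.9) with $q=p$ give $\Lambda_*\le\mu[\phi]\le\Lambda$. This proves part 1, except for the monotonicity, which is treated in Sec. III D.

We need one more property.

**(C)** On each component of $K=\{U\le\Lambda_*\}$, the function $W$ vanishes either nowhere or identically. In the second case, the component consists of local minima of $U$ with value $\Lambda_*$.

Indeed, along an arc in $K$ with arc length $\ell$ we have $|dW/d\ell|\le\sqrt{2/\gamma}\,|W|$. Gronwall's inequality gives the alternative. If $W\equiv0$ on a component, then $D\ge0$ forces $U=\Lambda_*$ there. The other components are a positive distance away, so $U\ge\Lambda_*$ nearby.

### C. Constructing the wall

Take $\phi_n\in\mathcal P$ with $\mu[\phi_n]\to\Lambda_*$. Translate each path so that $\chi_{\phi_n}$ has its global maximum at $w=0$. Then

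$$\chi_{\phi_n}\le1,\qquad W(\phi_n(0))=0. \tag{3.14}$$

Using translates of $\xi$ in Eq. (3.4) bounds $\int\rho_n$ over every unit interval, uniformly in $n$. Each such interval therefore contains a point where $U(\phi_n)$ is bounded, and the oscillation of $\phi_n$ over the interval is bounded too. Hence the $\phi_n$ are uniformly bounded. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a bounded path $\phi$.

Each $Q_\phi[\chi]$ is lower semicontinuous under this convergence, so $\mu[\phi]\le\Lambda_*$. Equation (3.14) passes to the limit. By (B), the path $\phi$ is calibrated.

Set $p=W\circ\phi$ and $\psi=\chi_\phi$. Equation (3.10) with $\Delta=0$ gives

$$p'=|\phi'|^2=2D(\phi)=p^2/\gamma+\rho-\Lambda_*. \tag{3.15}$$

These are the Einstein equations in (3.3). In particular, $p$ is continuously differentiable, bounded and nondecreasing, with $p(0)=0$.

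Assume that $\Lambda_*$ is not a local minimum value. By (C), $\phi(0)\notin K$, so $p'(0)=2[U(\phi(0))-\Lambda_*]>0$. Thus $p$ has limits $p_-<0<p_+$.

*The Higgs equation.* Let $v$ be smooth and compactly supported in $(s,t)$. For small $\tau$, let $q_\tau$ solve Eq. (3.8) along $\phi+\tau v$, with $q_\tau(s)=p(s)$. It depends smoothly on $\tau$, and $q_0=p$. Since $\Delta\ge0$ along the varied path, comparison gives $q_\tau\ge W(\phi+\tau v)$. Hence $q_\tau(t)$ has a minimum at $\tau=0$.

Let a dot denote $\partial_\tau$ at $\tau=0$. Then

$$(\psi^2\dot q)'=\psi^2(\phi'\cdot v'+\nabla U\cdot v),\qquad \dot q(s)=\dot q(t)=0.$$

Integration gives the weak form of $(\psi^2\phi')'=\psi^2\nabla U$. Together with Eq. (3.15), this makes $\phi$ and $\psi$ smooth. It also shows that $\dot q=\phi'\cdot v$.

Differentiating once more, with $U''$ the Hessian matrix, gives

$$(\psi^2\ddot q)'=\psi^2\big(|v'|^2+v\cdot U''v+2\dot q^2/\gamma\big).$$

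Since $\ddot q(s)=0$ and $\ddot q(t)\ge0$, we obtain

$$\mathcal S[v]\equiv\int\psi^2\Big[|v'|^2+v\cdot U''v+\frac2\gamma(\phi'\cdot v)^2\Big]dw\ \ge\ 0. \tag{3.16}$$

The Higgs equation and Eq. (3.16) hold for any path calibrated by any subsolution, since nothing else was used.

*The endpoints.* The equations show that $\phi'$, $\phi''$ and $\phi'''$ are bounded, while $\int|\phi'|^2<\infty$. Hence $\phi'$, $\phi''$ and $\nabla U(\phi)$ tend to zero. Also $U(\phi)\to U_\pm\equiv\Lambda_*-p_\pm^2/\gamma$.

To show that $\phi$ itself converges, we adapt the argument of Haraux and Jendoubi [17]. Put

$$J=U-U_+-\tfrac12|\phi'|^2-\delta\,\nabla U\cdot\phi',\qquad X=|\phi'|+|\nabla U|.$$

For small $\delta>0$ and all $w\ge1$,

$$J'=-\frac{2p}\gamma|\phi'|^2-\delta\Big(|\nabla U|^2+\phi'\cdot U''\phi'+\frac{2p}\gamma\nabla U\cdot\phi'\Big)\le-cX^2$$

with some $c>0$. As $J\to0$, we have $J\ge0$. If $J$ vanishes at some point, $\phi$ is constant from there on. Otherwise, Eq. (3.7) gives $J^\vartheta\le CX$ for large $w$, so $-(J^{1-\vartheta})'$ is at least a positive multiple of $|\phi'|$. In either case $|\phi'|$ is integrable and $\phi\to x_+$. The other end is treated in the same way.

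The points $x_\pm$ are critical, with $U(x_\pm)<\Lambda_*$ and $W(x_-)<0<W(x_+)$. By (C) they lie in different components of $K$. This is the wall of part 2.

If $\Lambda_*<c_1$, then $\Lambda_*$ is not a critical value, so the wall exists. Moreover $U(x_\pm)=0$, and the sign of $W$ places $x_\pm$ in $M_\pm$. The first sufficient condition in part 3 follows from $\Lambda_*\le\sigma^2/6\kappa$. The second follows from (C), because no component of $K$ can meet both $M_-$ and $M_+$. This proves part 3.

### D. Dependence on the gravitational coupling

We now prove that $\Lambda_*$ is strictly decreasing. Since there are finitely many critical values, this completes parts 1 and 2.

Let $\gamma<\gamma_1$. Let $\Lambda$ be the value of $\Lambda_*$ at $\gamma_1$, and write the corresponding function (3.12) as $\sqrt{\gamma_1}\,Y$. Then $Y=\pm\sqrt\Lambda$ on $M_\pm$, and

$$\tfrac12\gamma_1|\nabla Y|^2\le D=U-\Lambda+Y^2.$$

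For fixed $A,B\ge1$ and all sufficiently small $t>0$, we claim that

$$t/2\le Y(x)\le Bt\quad\Longrightarrow\quad U(x)-\Lambda\ge At^2. \tag{3.17}$$

Suppose $x$ violates this. Follow the downward gradient flow of $U$ from $x$ until it reaches $K=\{U\le\Lambda\}$, possibly at once or in infinite time. By Eq. (3.7), the arc has length $O(t^{2(1-\vartheta)})$. Along it $|dY/d\ell|\le C(t+|Y|)$, so $Y$ changes by $o(t)$. We arrive at a point of $K$ with $t/4\le Y\le2Bt$. But by (C) and compactness, the nonzero values of $|Y|$ on $K$ have a positive lower bound. This is a contradiction for small $t$.

Choose $a>1$ with $\theta\equiv a^2\gamma/\gamma_1<1$. Then choose $B$ with $a(1-1/B)>1$, and $A$ with $(1-\theta)A>B^2$. Fix $t<\sqrt\Lambda$ for which Eq. (3.17) holds, and set $\tilde Y=a(Y-t)$. We have

$$(1-\theta)D+\tilde Y^2-Y^2\ \ge\ \begin{cases}(a^2-1)\,t^2/4,& Y\le t/2,\\ [(1-\theta)A-B^2]\,t^2,& t/2\le Y\le Bt,\\ [a^2(1-1/B)^2-1]\,t^2,& Y\ge Bt.\end{cases}$$

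Let $\delta>0$ be the least of these three numbers. Then

$$\tfrac12\gamma|\nabla\tilde Y|^2\le\theta D\le U-(\Lambda+\delta)+\tilde Y^2.$$

Thus $\sqrt\gamma\,\tilde Y$ is a $(\Lambda+\delta)$-subsolution at coupling $\gamma$. By (A), the value of $\Lambda_*$ at $\gamma$ is at least $\Lambda+\delta$.

### E. Stability analysis

Perturbations separate according to their four-dimensional spin, and we take $\Box_4=m^2$. Spin-1 metric perturbations have no modes with $m^2\ne0$ [18]. Spin-2 modes obey $-(\psi^2h')'=m^2\psi h$, so they have $m^2\ge0$ [10,11]. The constant solution is the localised graviton.

In the spin-0 sector, write $\delta\phi=v$ and

$$ds^2=(1+4F)\,dw^2+e^{2f}(1-2F)\,\eta_{\mu\nu}dx^\mu dx^\nu.$$

For a general potential, the linearised equations include (Ref. [11], Eqs. (5.2) and (5.4))

$$2\gamma(\psi F)'=\psi\,\phi'\cdot v, \tag{3.18}$$

$$m^2v/\psi+v''+4f'v'-U''v-6F'\phi'-4F\nabla U=0. \tag{3.19}$$

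A mode is normalisable if $\mathcal N=\int\psi(|v|^2+4\gamma|F|^2)\,dw$ is finite [19]. We allow $m^2$, $v$ and $F$ to be complex.

The operator associated with the form (3.16) is

$$Lv=-v''-4f'v'+U''v+\frac2\gamma(\phi'\cdot v)\phi'.$$

Differentiating the Higgs equation gives $L\phi'=0$. Equations (3.18) and (3.19), with $\nabla U=\phi''+4f'\phi'$, give

$$Lv=m^2v/\psi-(2F'+8f'F)\phi'-4F\phi''.$$

For $y=-2\int_0^wF$ we also have

$$L(y\phi')=-(y''+4f'y')\phi'-2y'\phi''=(2F'+8f'F)\phi'+4F\phi''.$$

The combination $z=v+y\phi'$ therefore satisfies

$$Lz=m^2v/\psi. \tag{3.20}$$

We check that integration by parts is allowed. For $w\ge1$ we have $-\psi'\ge c\psi$ with $c>0$, so

$$c\int_1^R\psi|y|^2\le\psi(1)|y(1)|^2+4\int_1^R\psi|y||F|.$$

A similar estimate holds on the left. The Cauchy-Schwarz inequality then gives $\int\psi|y|^2<\infty$, and hence $\int\psi|z|^2<\infty$.

Multiply Eq. (3.20) by $\xi_R^2\psi^2\bar z$ and integrate. Both $\psi$ and the zeroth-order coefficients of $L$ are bounded. Absorbing the cross term containing $\xi_R'$ shows that $\int\psi^2|z'|^2<\infty$. We may then let $R\to\infty$ and obtain

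$$\mathcal S[z]=m^2\int\psi\,\bar z\cdot v=m^2\int\big[\psi|v|^2+2\gamma\bar y(\psi F)'\big]=m^2\mathcal N. \tag{3.21}$$

Here $\mathcal S[z]=\mathcal S[\mathrm{Re}\,z]+\mathcal S[\mathrm{Im}\,z]$. The last step uses $y'=-2F$ and the integrability of $\psi\bar yF$. By Eq. (3.16), $\mathcal S[z]=\lim\mathcal S[\xi_Rz]\ge0$. Thus $m^2$ is real and nonnegative, which completes the proof of the theorem. ∎

## IV. Symmetry breaking patterns

### A. The unbroken group

Let $G$ be a group of orthogonal transformations preserving $U$ and each of $M_\pm$. Then the function (3.12) is $G$-invariant. We show that the wall of the theorem satisfies

$$H(w)=H_{\rm wall}\subseteq H(-\infty)\cap H(+\infty)\qquad\text{for all finite }w, \tag{4.1}$$

with $H_{\rm wall}$ independent of $w$. The argument is modelled on Kleiner's lemma for shortest geodesics between orbits [20].

Suppose $g\in G$ fixes $\phi(w_0)$. The path equal to $\phi$ for $w\le w_0$ and to $g\phi$ for $w\ge w_0$ is calibrated, with the same $\psi$. It is therefore a smooth solution of the Higgs equation. Uniqueness for that equation gives $g\phi=\phi$ everywhere, and taking limits proves Eq. (4.1).

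By Eq. (3.9) and (B), every RS wall from $M_-$ to $M_+$ with $\Lambda=\Lambda_*$ is calibrated, so Eq. (4.1) holds for all of them. The enhancement of $H(w)$ at $w=0$ discussed in Ref. [4] cannot occur on these least-tension walls.

Now suppose that $M_-=Gx_0$ and $M_+=-M_-$. Suppose also that the stability group of $x_0$ is a proper subgroup of $G$ and fixes only the line through $x_0$. *Then the wall displays the clash whenever $\Lambda_*<c_1$.*

Indeed, if $H_{\rm wall}=H(-\infty)$, the wall lies on the line through $x_-$ and ends at $-x_-$. It passes through the origin, where the stability group is $G$. This contradicts Eq. (4.1). The same argument applies to $H(+\infty)$.

This covers adjoint Higgs models with an additional $\phi\to-\phi$ symmetry and the vacua

$$\mathrm{SU}(5)\to\mathrm{SU}(3)\otimes\mathrm{SU}(2)\otimes\mathrm U(1),\qquad \mathrm{SO}(10)\to\mathrm U(5),\qquad E_6\to\mathrm{SO}(10)\otimes\mathrm U(1).$$

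Every invariant potential of our class with such a vacuum manifold has a tachyon-free clash wall for $\kappa>\sigma^2/6c_1$. No relation among the Higgs couplings is needed.

### B. Quartic models

Take $\Phi_1,\Phi_2\in\mathbb C^n$ and

$$U=\lambda_1(|\Phi_1|^2+|\Phi_2|^2-u^2)^2+\lambda_2|\Phi_1|^2|\Phi_2|^2+\lambda_3|\Phi_1^\dagger\Phi_2|^2. \tag{4.2}$$

The couplings are positive, except that we set $\lambda_3=0$ when $n=1$. That case is the quartic U(1)⊗U(1) potential, which Ref. [4] studied only in flat space. The vacuum components are $\{\Phi_1=0,|\Phi_2|=u\}$ and $\{|\Phi_1|=u,\Phi_2=0\}$.

At a critical point where both multiplets are nonzero, they have equal length and are either orthogonal or parallel. The positive critical values, including that of the origin, are therefore

$$b(\lambda_2),\quad b(\lambda_2+\lambda_3),\quad\lambda_1u^4,\qquad\text{where}\quad b(\lambda)=\frac{\lambda_1\lambda u^4}{4\lambda_1+\lambda}.$$

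Hence $c_1=b(\lambda_2)$.

Let $e_1,e_2$ be unit vectors, orthogonal if $n\ge2$. On the ray $(r\cos\alpha\,e_1,\,r\sin\alpha\,e_2)$, the minimum of $U$ is $b(\lambda_2\sin^22\alpha)\le c_1$. As $\alpha$ varies, these minima trace a curve joining the two vacua. By part 3, *a tachyon-free wall joining the vacua exists for all Higgs couplings and every $\kappa>0$.*

Neither multiplet vanishes at finite $w$. If $\Phi_i(w_0)=0$, then Eq. (4.1) applied to $\Phi_i\to-\Phi_i$ would give $\Phi_i\equiv0$. For $n=1$, both U(1) factors are thus broken at every finite $w$.

For $n\ge2$, compare the wall with $\tilde\phi=(|\Phi_1|e_1,|\Phi_2|e_2)$, which has $\tilde\rho\le\rho$. Equation (3.11) for $\tilde\phi$, together with $\mu[\phi]\le\Lambda_*$, gives $\int(\rho-\tilde\rho)\chi_{\tilde\phi}^2\le0$. Hence $\rho=\tilde\rho$, so the multiplets point in constant orthogonal directions. Two differently embedded SU($n-1$) groups hold asymptotically, and SU($n$) breaks to their intersection at finite $w$. For $n=3$ this is the clash pattern of Ref. [1], now with gravity included.

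### C. The sextic model

The theorem also determines the status of the solution of Ref. [4]. In the notation of that paper, put

$$\epsilon=\frac{u^2}{3\kappa},\qquad s=\frac{\phi_1^2+\phi_2^2}{u^2},\qquad c=\frac{\phi_1^2-\phi_2^2}{\phi_1^2+\phi_2^2},\qquad Z=(3+2\epsilon)\zeta,$$

where $\phi_i^2=2|\Phi_i|^2$. Its potential has $\Lambda=\beta^2u^4/24\kappa$ and reads

$$\frac{8V}{\beta^2u^2}=-\epsilon+(1-c^2)s^2\big[1+\epsilon-(3+2\epsilon)(s-1)\big]+Z(s-1)^2(\eta+s-1).$$

For $W=\frac14\beta u^2\,c\,s(2-s)$, direct substitution gives

$$\frac8{\beta^2u^2}\Big(V+\frac{W^2}\gamma-\frac12|\nabla W|^2\Big)=(s-1)^2\big[Z(\eta-1)-\epsilon+(Z-4-2\epsilon)s+\epsilon c^2s^2\big]. \tag{4.3}$$

Suppose that

$$Z\ge4+2\epsilon,\qquad Z(\eta-1)\ge\epsilon. \tag{4.4}$$

The potential $U=V+\Lambda$ is affine in $c^2$. Checking $c^2=0$ and $c^2=1$ shows that it meets our assumptions and vanishes only on the two vacuum circles.

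By Eq. (4.3), $W$ is a $\Lambda$-subsolution, so $\Lambda\le\Lambda_*$. The analytic wall $s=1$, $c=\tanh\beta w$ gives the reverse inequality. It is calibrated, because $\phi'=\nabla W$ and Eq. (4.3) vanishes along it. In the region (4.4), that wall therefore has least tension and no tachyons. Any $\zeta\ge4/3$ and $\eta>1$ lie in this region sufficiently close to the RS limit $\epsilon\to0$.

## V. The gauged model

Our walls remain solutions, with vanishing gauge fields, when $G$ is gauged. For each generator $T^a$, the Higgs equation shows that $\psi^2\phi'\cdot T^a\phi$ is constant. It tends to zero at infinity, so the gauge currents vanish.

Reference [4] sought U(1)⊗U(1) walls with nonzero gauge fields $A_{it}(w)$ and $A_{ix}(w)$, and found none numerically. Its metric ansatz is

$$ds^2=-e^{f_t}dt^2+e^{f_x}dx^2+e^{f_y}(dy^2+dz^2)+dw^2,$$

and the Higgs charges are $(e,\tilde e)$ and $(\tilde e,e)$. For $\nu=t,x$, and with $j\ne i$, define

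$$E_\nu=\sum_{i=1}^2\Big[\tfrac12A_{i\nu}'^2+|\Phi_i|^2(eA_{i\nu}+\tilde eA_{j\nu})^2\Big],\qquad \mathcal F=\tfrac12(f_t+f_x+2f_y).$$

Subtracting the equation for $f_y$ in Sec. IV B of Ref. [4] from those for $f_t$ and $f_x$ removes the potential and leaves

$$\big[e^{\mathcal F}(f_t-f_y)'\big]'=\frac4\kappa e^{\mathcal F-f_t}E_t,\qquad \big[e^{\mathcal F}(f_x-f_y)'\big]'=-\frac4\kappa e^{\mathcal F-f_x}E_x. \tag{5.1}$$

Related radial identities are familiar in holography [21].

With RS asymptotics, the derivatives of the metric functions are bounded and $e^{\mathcal F}\to0$ at both ends. Integrating Eq. (5.1) over the line forces $E_t=E_x=0$. The field strengths therefore vanish, whatever the potential. If $e^2\ne\tilde e^2$, the constants $A_{i\nu}$ vanish too, since each Higgs field is nonzero somewhere. This proves the statement suspected in Ref. [4].

## VI. Conclusion

A self-gravitating clash-of-symmetries wall does not need a specially constructed potential. For any polynomial potential of our class, and all but finitely many $\kappa$, the single tuning $\Lambda=\Lambda_*(\kappa)$ gives an RS wall without tachyons. The wall joins true vacua when gravity is weaker than an explicit bound, and at every coupling in the quartic models (4.2).

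We have not decided whether a wall exists at the exceptional couplings. Outside the conditions of part 3, the theorem allows the wall to end on critical points other than the true vacua. Our stability result concerns linear modes of the Higgs fields and the metric, and does not address nonlinear stability or gauge field fluctuations.
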